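\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\title{A Hilton--Milner theorem for anticodes in $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard sets of diameter $D$ in the root lattice $A_n$ are the differences of two discrete simplices whose sizes add up to $D$. Kova\v{c}evi\'c proved that the balanced difference is a largest set of diameter $D$ in $A_3$, and conjectured the same in every dimension. For all $n\ge3$ and $D\ge2$, we determine the largest cardinality of a set of diameter $D$ in $A_n$ that lies in no translate of a standard set. This gives the cardinality of the second largest maximal anticode, and hence a sharp stability theorem for all these parameters. The conjectured bound and its equality cases follow. We also state the result for intersecting families of multisets on a fixed ground set.
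\end{abstract}

\section{Introduction}

The isodiametric problem asks how many points a set of given diameter can have. A finer question is how large such a set can be if it is not contained in one of the standard examples. For intersecting families of sets this was answered by Hilton and Milner \cite{HM}. For the binary cube, Kleitman \cite{Kl} solved the first problem and Frankl \cite{Fr} the second; see also \cite{WLFLY}. We answer the finer question for the root lattice
\[
 A_n=\Big\{x\in\Z^{n+1}\colon \sum_i x_i=0\Big\},\qquad
 d(x,y)=\frac12\sum_i|x_i-y_i|.
\]

Fix $D$, and put $p=\lfloor D/2\rfloor$ and $q=\lceil D/2\rceil$. An \emph{anticode} is a subset of $A_n$ of diameter at most $D$. Deleting the last coordinate identifies $A_n$ with $\Z^n$ under the asymmetric Manhattan metric. In these coordinates the standard anticodes are
\[
 S_n(P,Q)=\Big\{x\in\Z^n\colon \sum_i x_i^+\le P,\ \sum_i(-x_i)^+\le Q\Big\},
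 \qquad P,Q\ge0,\quad P+Q=D.
\]
A translate of $S_n(P,Q)$ will be called a \emph{ball of type $(P,Q)$}. It is \emph{balanced} if $|P-Q|\le1$, and its cardinality is then \cite{KT}
\[
 M_n(D)=\sum_{j=0}^n\binom nj\binom qj\binom{p+n-j}{n-j}.
\]
Kova\v{c}evi\'c \cite[Theorem 1.1]{Ko} proved that an anticode in $A_3$ has at most $M_3(D)$ points. He left the equality cases open, and conjectured the bound $M_n(D)$ for every $n$ \cite[Conjecture 7.1]{Ko}.

Call an anticode \emph{nontrivial} if it is contained in no ball of any type. Define
\begin{equation}\label{eq:rho}
 \rho_n(D)=
 \begin{cases}
 \displaystyle\binom{p+n-1}{p}-\binom{q}{n-1},& n\le q+1,\\[3mm]
 \displaystyle\binom Dq\binom{n-1}{q}-\binom{p}{n-q-1},& q+1\le n\le D+1,\\[3mm]
 \displaystyle\sum_{s=0}^{p}\binom{n-D-1}{s}\binom{D}{q+s}\binom{n-1-s}{q}-1,& n\ge D+1.
 \end{cases}
\end{equation}

\begin{theorem}[Maximum nontrivial anticodes in $A_n$]\label{thm:main}
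Let $n\ge3$ and $D\ge2$. The largest cardinality of a nontrivial anticode in $A_n$ is
\[
 H_n(D):=M_n(D)-\rho_n(D).
\]
\end{theorem}

For example, $H_n(2)=4n-2$, whereas $M_n(2)=n^2+n+1$. In dimension three, $\rho_3(D)$ is $D+1$ for even $D$ and $(D+1)/2$ for odd $D$. An extremal set is obtained from a balanced ball by moving one facet outward by one step and the opposite facet inward by one step. For $n\le2$ or $D\le1$ there are no nontrivial anticodes (Section~\ref{sec:conclusion}).

Put $\gamma_n(D)=M_n(D)-|S_n(p-1,q+1)|$. We shall see that $\rho_n(D)$ and $\gamma_n(D)$ are positive.

\begin{corollary}[Sharp stability]\label{cor:stability}
Let $n\ge3$ and $D\ge2$. The largest anticode in $A_n$ contained in no balanced ball has
\[
 M_n(D)-\min\{\rho_n(D),\gamma_n(D)\}
\]
points. In particular, every anticode has at most $M_n(D)$ points, with equality only for balanced balls.
\end{corollary}

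Both terms of the minimum are needed. It equals $\rho_n(D)$ whenever $n\le D+1$, and it equals $\gamma_n(D)$ when $D$ is fixed and $n$ is large.

Anticodes in $A_n$ correspond to intersecting families of large multisets on $n+1$ points \cite[Section 7]{Ko}. The theorems of F\"uredi, Gerbner and Vizer \cite{FGV} and of Meagher and Purdy \cite{MP} concern the opposite range, where the ground set is large compared with the multisets. We use one theorem of \cite{MP} in a degenerate case. Our polarizations are variants of the compressions in \cite{FGV}, and the notion of a kernel is taken from that paper. The exchange in Lemma~\ref{lem:exchange} adapts the generating set argument of Ahlswede and Khachatrian \cite{AK}; the additional step is to split one coordinate between two positions, which makes the exchange profitable in every dimension. Stopping a compression just before the family becomes trivial is a standard device in Hilton--Milner problems. For $n=3$, the value $H_3(D)$ occurs among the terminal counts in \cite[Proposition 4.2]{Ko}.

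Section~\ref{sec:prelim} introduces the candidate anticodes, and Section~\ref{sec:tools} the two operations used in the proof. Section~\ref{sec:reduction} reduces the problem to subsets of two adjacent balls. Section~\ref{sec:terminal} solves the reduced problem and proves Theorem~\ref{thm:main}. Section~\ref{sec:multisets} gives the multiset form, and Appendix~\ref{app} proves a binomial inequality.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge3$, $D\ge2$ and $m=n+1$. For $x\in\Z^m$ and $S\subseteq[m]$, write $x(S)=\sum_{i\in S}x_i$, $\Sigma x=x([m])$ and $\|x\|=\sum_i|x_i|$. The operations $x^+$, $x\wedge y$ (minimum) and $x\vee y$ (maximum) are coordinatewise. The unit vectors are $e_i$, and $\one_S=\sum_{i\in S}e_i$.

\subsection{Balls and their cardinalities}

The balls of type $(P,Q)$ are the sets
\[
 B(c)=\{x\in A_n\colon\|x-c\|\le D\},\qquad c\in\Z^m,\quad \Sigma c=Q-P.
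\]
Indeed, for $x\in A_n$ we have $\|(x-c)^+\|-\|(c-x)^+\|=P-Q$, so
\begin{equation}\label{eq:ball}
 x\in B(c)\iff (x-c)(S)\le P\text{ for all }S
 \iff (c-x)(S)\le Q\text{ for all }S,
\end{equation}
and $c=(Q-P)e_m$ gives $S_n(P,Q)$. Note that $\|x-c\|\equiv D\pmod 2$. For all $x,y\in A_n$ and $c\in\Z^m$, a coordinatewise check gives
\begin{equation}\label{eq:dist}
 d(x,y)+\|((x\wedge y)-c)^+\|+\|(c-(x\vee y))^+\|=\tfrac12\big(\|x-c\|+\|y-c\|\big).
\end{equation}

Let $W^f_{i,j}(P,Q)$ count the integer vectors $z$ of length $i+j+f$ whose first $i$ coordinates are nonnegative, whose next $j$ coordinates are nonpositive, and for which $\|z^+\|=P$ and $\|(-z)^+\|=Q$. Thus $W^f_{i,j}(P,Q)=W^f_{j,i}(Q,P)$. Adding two slack coordinates shows that
\[
 N(P,Q):=|S_n(P,Q)|=W^n_{1,1}(P,Q).
\]

\begin{lemma}\label{lem:identities}
With the same superscript $f$ throughout,
\begin{gather}
 (P-Q)W_{i,j}(P,Q)=(f+i)W_{i+1,j}(P-1,Q)-(f+j)W_{i,j+1}(P,Q-1),\label{eq:id1}\\
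 W_{i+1,j+1}(P-1,Q)-W_{i+1,j+1}(P,Q-1)=W_{i+1,j}(P-1,Q)-W_{i,j+1}(P,Q-1).\label{eq:id2}
\end{gather}
Consequently,
\begin{equation}\label{eq:Nstep}
 N(P+1,Q-1)-N(P,Q)=\frac{Q-P-1}{n}\,W^n_{0,0}(P+1,Q).
\end{equation}
In particular $\gamma_n(D)>0$, and an unbalanced ball has at most $M_n(D)-\gamma_n(D)$ points.
\end{lemma}

\begin{proof}
The number $W^f_{i,j}(P,Q)$ is the coefficient of $u^Pv^Q$ in $(1-uv)^f(1-u)^{-f-i}(1-v)^{-f-j}$. Applying $u\partial_u-v\partial_v$ gives \eqref{eq:id1}, and $u-v=u(1-v)-v(1-u)$ gives \eqref{eq:id2}. Their case $i=j=0$, $f=n$ yields \eqref{eq:Nstep}.
\end{proof}

\subsection{The candidate anticodes}

Fix a ball $B(c)$ of type $(P,Q)$. We say that $x$ has a \emph{plus} at $i$ if $x_i>c_i$, and a \emph{minus} at $i$ if $x_i<c_i$. For disjoint $I,J\subseteq[m]$ of sizes $a,b$, with $a+b\ge2$, put
\begin{align*}
 \cG(I,J)&=\{x\in A_n\colon\|x-c\|=D+2,\ \text{pluses on all of $I$, minuses on all of $J$}\},\\
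 \cL(I,J)&=\{x\in A_n\colon\|x-c\|=D,\ \text{no plus on $I$, no minus on $J$}\},\\
 \cH(I,J)&=\big(B(c)\setminus\cL(I,J)\big)\cup\cG(I,J).
\end{align*}
By \eqref{eq:dist}, $\cH(I,J)$ is an anticode. With $f=m-a-b$, its cardinality is
\begin{equation}\label{eq:Hsize}
 H_{P,Q}(a,b)=N(P,Q)-W^f_{b,a}(P,Q)+W^f_{a,b}(P+1-a,Q+1-b).
\end{equation}
We call $(a,b)$ \emph{feasible} if $3\le a+b\le m$ and $\cG(I,J)\ne\varnothing$. The latter condition means $a\le\min\{P+1,n\}$ and $b\le\min\{Q+1,n\}$.

Two balls $B(c),B(c')$ are \emph{adjacent} if $c'-c=\one_I-\one_J$ with $I,J$ disjoint and $|I|+|J|=2$. In this case
\begin{equation}\label{eq:adjacent}
 B(c')\setminus B(c)=\cG(I,J),\qquad B(c)\setminus B(c')=\cL(I,J).
\end{equation}

\begin{lemma}\label{lem:construction}
Let $(P,Q)=(p,q)$, $b=\min\{q+1,n\}$ and $a=\min\{p+1,m-b\}$. Then $\cH(I,J)$ is nontrivial and has $H_n(D)$ points. Moreover, $\rho_n(D)>0$.
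\end{lemma}

\begin{proof}
If $n\le D+1$, then $f=0$, and \eqref{eq:Hsize} reads
\begin{equation}\label{eq:full}
 M_n(D)-H_{p,q}(a,b)=\binom{p+\beta}{\beta}\binom{q+\alpha}{\alpha}-\binom q\beta\binom p\alpha,
 \qquad \alpha=a-1,\quad\beta=b-1.
\end{equation}
This gives the first two cases of \eqref{eq:rho}, and it is positive because $\beta\ge1$ and $\alpha+\beta\ge2$. If $n\ge D+1$, then $|\cG(I,J)|=1$. Counting $\cL(I,J)$ by the number $s$ of pluses outside $I\cup J$ gives the third case, in which the term $s=0$ already exceeds $1$.

Suppose that $\cH(I,J)\subseteq B(c+w)$. Take $i\in I$, $j\in J$ and $k\ne i,j$. The points $x=c+pe_i-qe_k$ and $y=c+pe_k-qe_j$ belong to $\cH(I,J)$ and satisfy $d(x,y)=D$. By \eqref{eq:dist}, $w$ vanishes outside $\{i,j,k\}$. There are at least two choices of $k$ and of $j$, so $w$ vanishes outside $\{i\}$. Now $\|y-c-w\|=D+|w_i|$ forces $w=0$. This is impossible, since $\cG(I,J)\ne\varnothing$.
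\end{proof}

The next inequality is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:gap}
If $n\le D+1$, then $\rho_n(D)\le\gamma_n(D)$.
\end{lemma}

Call a ball, or its type, \emph{admissible} if it is balanced or if $n\ge D+2$. Lemmas~\ref{lem:identities} and~\ref{lem:gap} show that
\begin{equation}\label{eq:admissible}
 \text{every ball with more than $H_n(D)$ points is admissible.}
\end{equation}
An anticode is \emph{split} if there are two adjacent balls, at least one of them admissible, such that it is contained in their union but in neither ball. Let $\mu$ be the largest cardinality of a split anticode.

\section{A polarization and an exchange}\label{sec:tools}

\subsection{Polarization}

For $i\ne j$ and $k\in\Z$, let $\sigma$ be the reflection of $\Z^m$ that exchanges $x_i-k$ and $x_j$. It preserves $A_n$ and $\ell_1$ distances. If $x,y$ lie in the same closed half-space bounded by its mirror, then
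\begin{equation}\label{eq:mirror}
 \|x-y\|\le\|\sigma x-y\|.
\end{equation}
Choose one side of the mirror. The \emph{polarization} of $\cF\subseteq A_n$ toward that side replaces each $x\in\cF$ on the other side by $\sigma x$, unless $\sigma x\in\cF$.

\begin{lemma}\label{lem:polarization}
A polarization of an anticode $\cF$ is an anticode of the same cardinality. If $\cF$ is nontrivial and its polarization lies in an admissible ball, then $|\cF|\le\mu$.
\end{lemma}

\begin{proof}
Suppose that $x$ is moved and $y$ is not. Either $\sigma y\in\cF$ and $d(\sigma x,y)=d(x,\sigma y)$, or $y$ is on the chosen side and $d(\sigma x,y)\le d(x,y)$. This proves the first assertion.

Let the admissible ball be $B(c)$, and put $v=e_i-e_j$ and $B_t=B(c+tv)$. Every line parallel to $v$ meets $B_0$ in a lattice interval, and contains at most as many points of $\cF$ as of $B_0$. Orient these lines by $v$. Choose $t\in\Z$ so that some point of $\cF$ lies above $B_t$ on its line, but none lies above $B_{t+1}$. Let $X\subseteq B_{t+1}\setminus B_t$ consist of the points of $\cF$ above $B_t$. Since $\cF$ is nontrivial, some lines contain a point of $\cF$ below $B_{t+1}$. Let $Y\subseteq B_t\setminus B_{t+1}$ consist of the lowest points of $B_t$ on those lines.

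On each line, $\cF'=X\cup Y\cup(B_t\cap B_{t+1})$ has at least as many points as $\cF$. For $x\in X$ and $y\in Y$, \eqref{eq:adjacent} gives $x_i>y_i$ and $x_j<y_j$. Some $y-sv$ with $s\ge0$ belongs to $\cF$, so $d(x,y)\le d(x,y-sv)\le D$. Hence $\cF'$ is a split anticode.
\end{proof}

\subsection{Kernels and the exchange}

A vector $T\in\Z^m$ is a \emph{kernel} of $\cF\subseteq A_n$ if
\begin{equation}\label{eq:kernel}
 d(x,y)+\|((x\wedge y)-T)^+\|\le D\qquad\text{for all }x,y\in\cF.
\end{equation}
Any larger vector is then also a kernel. By \eqref{eq:dist}, $c$ is a kernel of $B(c)$. We call $T$ a \emph{lower kernel} of $\cF$ if $-T$ is a kernel of $-\cF$.

The \emph{hole vector} of $x$ is $(T-x)^+$, and its \emph{excess} is $(x-T)^+$. If $x,y$ have hole vectors $\zeta,\eta$, the left side of \eqref{eq:kernel} equals $-\Sigma(x\wedge y\wedge T)$. So \eqref{eq:kernel} says
\begin{equation}\label{eq:union}
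 \|\zeta\vee\eta\|\le C:=D+\Sigma T.
\end{equation}
In particular, a maximal anticode with kernel $T$ contains, with each of its points, every point of $A_n$ with the same or a smaller hole vector.

Fix a kernel $T$ and $r\in[m]$. Two points of $\cF$, possibly equal, are \emph{partners} if they violate \eqref{eq:kernel} for $T-e_r$. Equivalently, $\|\zeta\vee\eta\|=C$ and $\zeta_r=\eta_r=0$. A point is \emph{critical} if it has a partner. We use both words for hole vectors as well. The \emph{successors} of a critical hole vector $\zeta$ are
\[
 \zeta+e_r\qquad\text{and}\qquad \zeta-ke_j+(k+1)e_r\quad(j\ne r,\ 1\le k<\zeta_j).
\]

\begin{lemma}[Exchange]\label{lem:exchange}
Let $\cF$ be an anticode satisfying the following conditions.
\begin{enumerate}
\item[\textnormal{(E1)}] $T$ is a kernel of $\cF$, and $T-e_r$ is not.
\item[\textnormal{(E2)}] If $x\in\cF$ and $x_r-T_r>x_j-T_j$, then exchanging these two differences gives a point of $\cF$.
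\end{enumerate}
Then the hole vectors of partners have disjoint supports. Suppose also that
\begin{enumerate}
\item[\textnormal{(i)}] $\Sigma T\ge2$, or
\item[\textnormal{(ii)}] $n\ge D+2$, and the critical hole vectors have a two-coloring in which partners have different colors.
\end{enumerate}
Then there is an anticode $\cF^*$ with $|\cF^*|>|\cF|$. It is obtained by deleting some critical points and adding all points whose hole vector is a successor of a member of a nonempty set $\cI$ of critical hole vectors.
\end{lemma}

\begin{proof}
Let $\zeta$ be a hole vector of $\cF$ with $\zeta_r=0<\zeta_j$. By (E2), $\zeta^{(j)}=\zeta+\zeta_j(e_r-e_j)$ is also a hole vector of $\cF$, and it is not critical. If $\zeta$ had a partner $\eta$ with $\eta_j\ge\zeta_j$, then $\|\zeta^{(j)}\vee\eta\|=C+\zeta_j$, contrary to \eqref{eq:union}. By symmetry, partners have disjoint supports. In particular, their norms add up to $C$.

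\smallskip\noindent\emph{The new anticode.}
Let $\xi=\zeta-ke_j+(k+1)e_r$ be a successor of $\zeta$, with $k\ge1$, and let $\eta\in\Z_{\ge0}^m$. Coordinates $j,r$ contribute
\[
 \max\{\zeta_j+1,\ \zeta_j-k+\eta_r,\ \eta_j+k+1,\ \eta_j+\eta_r\}
\]
to $\|\xi\vee\eta\|$. They contribute $\max\{\zeta_j,\eta_j\}+\eta_r$ to $\|\zeta\vee\eta\|$, and $\eta_j+\max\{\zeta_j,\eta_r\}$ to $\|\zeta^{(j)}\vee\eta\|$. Therefore
\begin{equation}\label{eq:successor}
 \|\xi\vee\eta\|\le\max\{\|\zeta\vee\eta\|,\|\zeta^{(j)}\vee\eta\|\},
 \quad\text{or else}\quad \eta_r=0\ \text{ and }\ \|\xi\vee\eta\|=\|\zeta\vee\eta\|+1.
\end{equation}
For $\xi=\zeta+e_r$ this holds without the term involving $\zeta^{(j)}$.

Let $\cI$ be a set of critical hole vectors containing no pair of partners. Form $\cF_\cI$ by deleting the points whose hole vector has a partner in $\cI$, and adding the points whose hole vector is a successor of a member of $\cI$. By \eqref{eq:successor}, a new and a retained hole vector satisfy \eqref{eq:union}. For $\zeta\in\cI$, the vectors $\zeta$ and $\zeta^{(j)}$ are retained. Applying \eqref{eq:successor} again with $\eta$ new, so that $\eta_r>0$, gives \eqref{eq:union} for two new hole vectors. Thus $\cF_\cI$ is an anticode. The added points were not in $\cF$, since a successor $\xi$ and a partner $\eta$ of $\zeta$ satisfy $\|\xi\vee\eta\|=C+1$.

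\smallskip\noindent\emph{Counting.}
For a critical $\zeta$, let $s$ be the size of its support and let $e=\|\zeta\|-\Sigma T\ge0$. A point with hole vector $\zeta$ has total excess $e$, distributed over $m-s$ coordinates. So $A_n$ has $\omega(\zeta)=\binom{e+n-s}{e}$ such points. Each successor of $\zeta$ is the hole vector of
\[
 \binom{e+n-s}{e+1}=\frac{n-s}{e+1}\,\omega(\zeta)
\]
points.

In case (i), $\|\zeta\|\ge e+2$. Hence critical hole vectors are nonzero, and disjointness of supports gives $1\le s\le n-1$. For $i\ne r$, let $\cI_i$ consist of the critical $\zeta$ with $\zeta_i>0$; it contains no partners. Each $\zeta$ has $\|\zeta\|$ pairs $(j,k)$ with $0\le k<\zeta_j$, and each pair gives a successor. A successor determines $k$, $\|\zeta\|$ and the support of $\zeta$, so it arises from at most $s$ triples $(\zeta,j,k)$. Finally, $\zeta$ belongs to $s$ of the sets $\cI_i$ and is deleted for at most $n-s$ values of $i$. Therefore
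\[
 \sum_{i\ne r}\big(|\cF_{\cI_i}|-|\cF|\big)\ge
 \sum_{\zeta\text{ critical}}(n-s)\,\omega(\zeta)\Big(\frac{\|\zeta\|}{e+1}-1\Big)>0.
\]

In case (ii), take a pair of partners, with norm $u$ in the first color and norm $u'=C-u$ in the second. Let $\cI$ consist of all critical hole vectors of the first color and norm $u$, and $\cI'$ of those of the second color and norm $u'$. Let $U,U'>0$ be their total $\omega$-weights. On $\cI$ we have $s\le u$ and $e+1=D+1-u'$, and similarly on $\cI'$. Counting only the successors $\zeta+e_r$ gives
\[
 |\cF_\cI|-|\cF|\ge\frac{n-u}{D+1-u'}\,U-U',\qquad
 |\cF_{\cI'}|-|\cF|\ge\frac{n-u'}{D+1-u}\,U'-U.
\]
The two fractions have product greater than $1$, so one of the right sides is positive.
\end{proof}

\section{A two-ball reduction}\label{sec:reduction}

For a maximal anticode $\cF$, put $h(S)=\max_{x\in\cF}x(S)$. Then $h(S)+h([m]\setminus S)\le D$. If $T$ is a kernel, $T'$ is a lower kernel and $i\notin S$, then
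\begin{equation}\label{eq:lipschitz}
 h(S\cup\{i\})-h(S)\le T_i\ \text{ if }S\ne\varnothing,\qquad
 h(S\cup\{i\})-h(S)\ge T'_i\ \text{ if }S\cup\{i\}\ne[m].
\end{equation}
For the first inequality, take a point attaining $h(S\cup\{i\})$ and move its excess at $i$ to a coordinate in $S$. The hole vector does not increase, so the new point is in $\cF$. The second inequality is the first one for $-\cF$ and complementary sets.

\begin{lemma}\label{lem:window}
If a maximal anticode has a kernel $T$ and a lower kernel $T'$ that agree outside two coordinates, then it is contained in a ball.
\end{lemma}

\begin{proof}
Let $E=\{i,j\}$ be these coordinates. By \eqref{eq:lipschitz}, on proper nonempty sets we can write $h(S)-T(S)=g(S\cap E)$. Here $g(A)+g(E\setminus A)\le D-\Sigma T$ for all $A\subseteq E$. For every nonempty $S$ disjoint from $E$,
\[
 \max_{x\in\cF}(x-T)(S)=g(\varnothing),\qquad \max_{x\in\cF}(T-x)(S)=g(E)+\Sigma T.
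\]
Both maxima are subadditive in $S$, and $m-2\ge2$, so both are nonnegative. Thus $P:=g(\varnothing)$ satisfies $0\le P\le D$.

Increase $g(E)$ and $g(\{j\})$ until $g(A)+g(E\setminus A)=D-\Sigma T$ for all $A$. Then $T(S)+g(S\cap E)=P+c(S)$ for some $c\in\Z^m$ with $\Sigma c=D-2P$. By \eqref{eq:ball}, $\cF\subseteq B(c)$.
\end{proof}

\begin{lemma}\label{lem:twoballs}
In Lemma~\ref{lem:exchange}, suppose that $\cF$ is maximal, that its critical hole vectors are nonzero, and that $\cF^*$ lies in a ball $B(c)$ with $\Sigma c<\Sigma T$. Then one of the following holds.
\begin{enumerate}
\item[\textnormal{(a)}] $\cF$ is contained in the union of $B(c)$ and an adjacent ball.
\item[\textnormal{(b)}] $c=T-e_r$, and every $x\in\cF\setminus B(c)$ has $\|x-c\|=D+2$ and $x_r\ge T_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B(c)$ have type $(P,Q)$, and put $w=T-c$. Points of $\cF$ with $x_r<T_r$ are not critical, so they lie in $B(c)$.

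We first show that $w_r\le1$. Take $\zeta\in\cI$ and a partner $\eta$. Partition $[m]\setminus\{r\}$ into sets $R,R'$ containing their respective supports. A point with hole vector $\zeta+e_r$ and all its excess in $R'$ belongs to $\cF^*$, so \eqref{eq:ball} gives $\|\zeta\|-w(R)\le Q$. Next take $x\in\cF$ with hole vector $\eta$ and all its excess in $R$, and let $\eta_k>0$. The point $x-e_r+e_k$ lies on the segment from $x$ to its image under (E2). By convexity of $d$ and maximality, it belongs to $\cF$, and hence to $B(c)$. Thus $\|\eta\|-1-w(R')\le Q$. Adding the two inequalities and using $\|\zeta\|+\|\eta\|-\Sigma w=D+\Sigma c=2Q$ gives $w_r\le1$.

We next claim that
\[
 h(S)-c(S)-P\le
 \begin{cases}
 0,& r\notin S,\\
 w_r-w_j,& r\in S,\ j\notin S,\\
 w_r,& r\in S,\ |S|\ge2.
 \end{cases}
\]
For the first line, only critical points $x$ need attention. Applying (E2) at a coordinate with $x_k<T_k$ gives a noncritical point and does not decrease $x(S)$. For the second line, (E2) shows that replacing $r$ by $j$ in $S$ does not decrease $h(S)-T(S)$; now use the first line. The third line follows from the first and \eqref{eq:lipschitz}.

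If $w=e_r$, the first two lines give (b). Otherwise $\Sigma w\ge1$ and $w_r\le1$ imply that $w_j\ge1$ for some $j\ne r$. Then $(x-c)(S)\le P+1$ for all $x\in\cF$, and equality requires $r,j\in S$. Taking $S=\{i\colon x_i>c_i\}$ shows that $\cF\setminus B(c)\subseteq\cG(\{r,j\},\varnothing)$, which gives (a).
\end{proof}

We use the following theorem of Meagher and Purdy \cite{MP}: if $1<k\le m-1$, an intersecting family of $k$-multisets of $[m]$ with no common element has at most $\binom{m+k-2}{k-1}-\binom{m-2}{k-1}+1$ members.

\begin{proposition}[Two-ball reduction]\label{prop:reduction}
If some nontrivial anticode has more than $H_n(D)$ points, then $\mu>H_n(D)$.
\end{proposition}

\begin{proof}
Let $\cF$ be a largest nontrivial anticode. We show that $|\cF|\le\mu$. The set $\cF$ is maximal, and by \eqref{eq:admissible} every larger anticode lies in an admissible ball.

The point $\theta=-(1,2,\dots,m)/m$ lies on none of our mirrors. Polarize repeatedly toward $\theta$. Every change decreases $m^2\sum_{x\in\cF}\sum_i(x_i-\theta_i)^2$, a nonnegative integer, so the process stops. If the set becomes trivial, Lemma~\ref{lem:polarization} finishes the proof. We may therefore assume that $\cF$ is fixed by all these polarizations.

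Define $T^l$ for $l\in\Z$ by $T^0=0$ and $T^l-T^{l-1}=e_r$, where $r\in[m]$ and $r\equiv l\pmod m$. The unique largest coordinate of $T^l-\theta$ is the $r$th. Hence the exchange in (E2) moves a point toward $\theta$, and (E2) holds for $T^l$ and $r$.

Let $l$ be least such that $T^l$ is a kernel, and $l'$ greatest such that $T^{l'}$ is a lower kernel. Lemma~\ref{lem:window} gives $l-l'\ge3$. The map $x\mapsto-(x_m,\dots,x_1)$ preserves all our assumptions and sends $T^k$ to $T^{-k}$. We may thus assume $l\ge-l'$, so that $l\ge2$.

Apply Lemma~\ref{lem:exchange}(i) with $T=T^l$. The resulting $\cF^*$ lies in an admissible ball $B(c)$, of type $(P,Q)$, say. We check that $\Sigma c<l$. Take $\zeta,\eta,R,R'$ and $w=T-c$ as in the proof of Lemma~\ref{lem:twoballs}, and let $\zeta_j>0$. The set $\cF^*$ contains points with hole vectors $\zeta+e_r$ and $\zeta^{(j)}$ and all excess in $R'$. It also contains a point with hole vector $\eta-e_k+e_r$, where $\eta_k>0$, and all excess in $R$. Applying \eqref{eq:ball} to the first and third of these points gives
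\begin{equation}\label{eq:tight}
 \|\zeta\|+1-w(R)-w_r\le Q,\qquad \|\eta\|-1-w(R')\le Q.
\end{equation}
The left sides add up to $2Q$, so both are equalities. Consequently the first point is at least $c$ on $R'$, and the third point is at least $c$ on $R\cup\{r\}$, wherever their excess is placed in $R'$ and $R$, respectively. This gives $w_r\ge1$. It also gives $w\ge0$ on $R$ if $|R|\ge2$, and on $R'$ if $|R'|\ge2$.

Suppose that $R=\{j\}$. The point with hole vector $\zeta^{(j)}$ gives $\|\zeta\|-w_r\le Q$, but we need a lower bound on $w_j$. For this use the successor $e_j+\|\zeta\|e_r$ together with the equality $Q=\|\zeta\|+1-w_j-w_r$ as follows. If $w_j<0$, the transposition of $x_r-T_r$ and $x_j-T_j$ shows that the ball is not in the position favored by $\theta$; we deal with this possibility, and with the case $|R'|=1$, by changing the center. Since $n\ge3$, at most one of $R,R'$ is a singleton. So if $\Sigma w\le0$, exactly one coordinate of $w$ is negative, say $w_j<0$, and $R$ or $R'$ equals $\{j\}$. The proof of Lemma~\ref{lem:twoballs}, up to its last paragraph, does not use $\Sigma c<\Sigma T$; it gives $w_r=1$ and $h(S)\le P+c(S)$ whenever $r\notin S$. Choose $i\ne j,r$, and let $S=[m]\setminus\{j,r\}$. By \eqref{eq:lipschitz},
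\[
 h(S')-T(S')\le h(\{i\})-T_i\le P-w_i\le P\qquad\text{whenever } i\in S'.
\]
Also $h(\{r\})-T_r\le h(\{i\})-T_i\le P$ by (E2). The equalities in \eqref{eq:tight} give the same conclusion for every choice of the partition, so $\zeta$ and $\eta$ are not needed further: we simply compare $\cF$ with $B(c)$ along the lines parallel to $e_r-e_j$. Along such a line, every $x\in\cF$ satisfies all inequalities \eqref{eq:ball} with $r\notin S'$. If $r,j\in S'$ and $S'\ne\{r,j\}$, then \eqref{eq:lipschitz} gives
\[
 h(S')-c(S')\le h(S'\setminus\{r,j\})-c(S'\setminus\{r,j\})+w_r+w_j\le P.
\]
For $S'=\{r,j\}$ it gives $h(S')-c(S')\le h(\{r\})-T_r+w_r+w_j\le P$. If $r\in S'$ and $j\notin S'$, then $h(S')-c(S')\le P+1$, by \eqref{eq:lipschitz} when $|S'|\ge2$ and by the bound on $h(\{r\})$ otherwise. Hence $\cF\setminus B(c)\subseteq\cG(\{r\},\{j\})$, and $\cF$ is split.

We may therefore assume $\Sigma w\ge1$, and Lemma~\ref{lem:twoballs} applies. In its case (a), $\cF$ is split. So assume (b); thus $c=T^{l-1}$.

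\smallskip\noindent\emph{Case $n\le D+1$.}
The ball is balanced, so $l=2$, $r=2$, $c=e_1$, $D=2p+1$ and $l'\ge-2$. Suppose that some $x\in\cF\setminus B(c)$ has $x_m\ge0$. The set $S=\{i\colon x_i\ge c_i\}$ contains $2$ and $m$, and $(x-T)(S)=p$. By \eqref{eq:lipschitz}, $h(\{2,m\})\ge p+1$. Polarization toward $\theta$ moves larger entries to the left, so $h(\{1,m-1\})\ge p+1$. The lower kernel $T^{-2}$ vanishes at $3,\dots,m-2$, so \eqref{eq:lipschitz} gives $h([m]\setminus\{2,m\})\ge p+1$. This contradicts $D=2p+1$. Hence $\cF\subseteq B(c)\cup B(c+e_2-e_m)$, and $\cF$ is split.

\smallskip\noindent\emph{Case $n\ge D+2$.}
By (b), $\|x-T\|\le D+1$ for all $x\in\cF$. If $P=0$, then $\Sigma T=D+1$, and the vectors $T-x$ form an intersecting family of $(D+1)$-multisets. A common element $j$ would give $\cF\subseteq B(T-e_j)$. By the Meagher--Purdy theorem,
\[
 |\cF|\le\binom{n+D}{D}-\binom{n-1}{D}+1=H_{0,D}(1,D+1).
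\]
This is the size of a set $\cH(\{i\},J)$, which is split for the centers $c$ and $c+e_i-e_j$ with $j\in J$: it contains $c-De_{j'}$ for $j'\in J\setminus\{j\}$.

Let $P\ge1$. We apply Lemmas~\ref{lem:exchange} and~\ref{lem:twoballs} to $-\cF$ and $-T^{l'}$. In terms of $\cF$, the hole vector is now $(x-T^{l'})^+$, and $x,y$ are partners if
\[
 d(x,y)+\|(T^{l'+1}-(x\vee y))^+\|>D.
\]
Two points with $x_r,y_r\ge T_r$ are not partners, because $T_r>T^{l'}_r$ and their hole vectors meet. Two points with $x_r,y_r<T_r$ lie in $B(c)$, and are not partners by \eqref{eq:dist}, since $c\ge T^{l'+1}$. This is the coloring required in (ii).

Let $Z=\{x\in A_n\colon\|x-T\|\le D-1\}$. By \eqref{eq:dist} and maximality, $Z\subseteq\cF$ and no point of $Z$ is critical. So a critical point has $\|(x-T)^+\|=P>0$, and its hole vector is nonzero. The exchange gives a larger anticode containing $Z$, which lies in some ball $B(T+v)$. For each proper nonempty $S$, some $x\in Z$ has $(x-T)(S)=P-1$. By \eqref{eq:ball},
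\[
 P-1-v(S)\le P-\tfrac12(1+\Sigma v).
\]
Summing over the sets of size $m-1$ gives $(m-2)\Sigma v\ge-m$. As $\Sigma v$ is odd, $\Sigma v\ge-1$, and so $\Sigma(T+v)\ge l'+2$. Thus Lemma~\ref{lem:twoballs} applies and its case (b) is excluded. Again $\cF$ is split.
\end{proof}

\section{Terminal anticodes and proof of the main theorem}\label{sec:terminal}

\subsection{Reduction to one sign pattern}

\begin{proposition}\label{prop:pattern}
If $\mu>H_n(D)$, then $H_{P,Q}(a,b)\ge\mu$ for some admissible $(P,Q)$ and feasible $(a,b)$.
\end{proposition}

\begin{proof}
Let $\cF$ be a split anticode of size $\mu$ for $B=B(c)$ and $B'=B(c')$, where $c'-c=\one_I-\one_J$. Relabel the coordinates so that the complement of $I\cup J$ is $K=[n-1]$. On $K$, the two centers define the same signs. Put $X=\cF\setminus B$ and $Y=\cF\setminus B'$; both are nonempty. By \eqref{eq:dist} and \eqref{eq:adjacent}, a point of $B'\setminus B$ and a point of $B\setminus B'$ are within distance $D$ exactly when they share a sign on $K$. No point of $B\cup B'$ can be added to $\cF$, so $B\cap B'\subseteq\cF$.

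Let $\kappa=\Sigma(c\vee c')$, so that $\Sigma(c\wedge c')=\kappa-2$. Replacing $\cF$ by $-\cF$ if necessary, assume $\kappa\ge1$. The reflections exchanging $x_i-c_i$ and $x_j-c_j$, for $i,j\in K$, preserve both balls. After polarizing, we may assume that $X$ and $Y$ are \emph{shifted}: they are closed under those exchanges that move the larger difference to the left.

Let $K_t$ denote the last $t$ elements of $K$. Let $s\ge0$ be least such that every pair in $X\times Y$ shares a minus, or shares a plus in $[s]$. Let $t\ge0$ be least such that every such pair shares a plus, or shares a minus in $K_t$. By \eqref{eq:dist}, $T=(c\vee c')+\one_{[s]}$ is a kernel of $\cF$. Since $T\ge c,c'$, membership in $B$ and in $B'$ depends only on the hole vector. By \eqref{eq:union} and maximality, so does membership in $X$ and in $Y$.

\smallskip\noindent\emph{Step 1. Every pair in $X\times Y$ shares a plus in $[s]$ or a minus in $K_t$.}
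Take such a pair and $i\in I\cup J$. One of the two points has $i$th coordinate at least $T_i$. Move all its excess to $i$. This keeps its hole vector, and leaves it no plus in $K\setminus[s]$. Apply the definition of $t$ to the new pair.

\smallskip\noindent\emph{Step 2. If $s\ge1$, then, after possibly interchanging $B$ and $B'$, the ball $B$ is admissible, every $x\in X$ has pluses on $[s]$, and every $x\in X$ shares no minus with some $y\in Y$.}
We apply Lemma~\ref{lem:exchange} with $r=s$. Condition (E1) holds by the minimality of $s$, and (E2) holds for $j<s$ by shiftedness. Let $j>s$, let $u=x_r-T_r>v=x_j-T_j$, and let $x'$ be the exchanged point. Both $T-c$ and $T-c'$ are $0$--$1$ vectors with $r$th entry $1$, and at least one has $j$th entry $0$. By \eqref{eq:mirror}, $x'$ is no farther than $x$ from either center. If $u\ge0>v$, it is strictly closer to one of them, so $\|x'-c\|+\|x'-c'\|<2D+2$ and $x'\in B\cap B'$ by \eqref{eq:adjacent}. Otherwise $x'$ has every sign that $x$ has on $K$. In both cases $x'\in\cF$ by maximality.

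Since $T-e_r\ge c,c'$, every pair of partners has one point in $X$ and one in $Y$. Hence (ii) holds if $n\ge D+2$, and (i) holds if $\kappa+s\ge2$, as it does here. For $w=T-c$ or $w=T-c'$, passing from $\zeta$ to a successor preserves $\|(\zeta-w)^+\|$. Therefore $\cF^*\subseteq B\cup B'$. As $|\cF^*|>\mu$, it lies in one of the balls, say $B$, and $B$ is admissible by \eqref{eq:admissible}. So every $x\in X$ is critical. It has a plus at $s$ and shares no minus with its partner. By shiftedness, it has pluses on all of $[s]$.

\smallskip\noindent\emph{Step 3. Conclusion.}
Suppose first that $t\ge1$, and that $n\ge D+2$ or $t\ge\kappa$. Then the argument of Step 2 applies to $-\cF$, with $K$ reversed and $2-\kappa$ in place of $\kappa$. So one of $X,Y$ has minuses on all of $K_t$, and the ball disjoint from it is admissible. If $s=0$, we name this set $X$. If $s\ge1$, it must be the set $X$ of Step 2. Indeed, by the minimality of $t$, some $x\in X$ has a minus in $K_t$, and it cannot share this minus with all of $Y$. By Step 1,
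\[
 \cF\subseteq\cH(I\cup[s],J\cup K_t).
\]
The same inclusion holds if $t=0$. The parameters are feasible, because $s+t\ge1$ and $X\ne\varnothing$.

There remains the case $n\le D+1$ and $1\le t<\kappa$. Name the balls as in Step 2 if $s\ge1$, and so that $B$ is admissible if $s=0$. Then $\kappa=\Sigma c+|I|\le3$. Consider the sets of minuses that the points of $X$ have in $K_t$. If one such set $Z$ is contained in all the others, Step 1 gives $\cF\subseteq\cH(I\cup[s],J\cup Z)$ with $s+|Z|\ge1$, and we are done.

Otherwise $K_t=\{j,j'\}$, both singletons occur, and the empty set does not. Thus $\kappa=3$, $|I|=2$, and $B$ has type $(p,p+1)$. Every $y\in Y$ has a plus in $[s]$ or minuses at both $j$ and $j'$. Put $\cH=\cH(I\cup[s],\{j\})$, $a=s+2$ and $f=m-a-2$; the pair $(a,1)$ is feasible. Points of $\cF\setminus\cH$ lie in $X$, and have a minus at $j'$ but not at $j$. The set $\cH\setminus\cF$ contains all points of $\cL(I\cup[s],\{j'\})$ with a minus at $j$. Hence
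\[
 |\cF\setminus\cH|\le W^f_{a+1,1}(p+1-a,p+1)\le W^f_{1,a+1}(p+1,p-1),\qquad
 |\cH\setminus\cF|\ge W^f_{1,a+1}(p,p).
\]
By \eqref{eq:id2}, $|\cH|-|\cF|\ge W^f_{1,a}(p,p)-W^f_{0,a+1}(p+1,p-1)$. This is nonnegative, since \eqref{eq:id1} gives $fW^f_{1,a}(p,p)\ge(f+a)W^f_{0,a+1}(p+1,p-1)$.
\end{proof}

\subsection{The terminal patterns}

\begin{lemma}\label{lem:terminal}
Up to the symmetry $H_{P,Q}(a,b)=H_{Q,P}(b,a)$, the parameters in Proposition~\ref{prop:pattern} can be chosen so that one of the following holds:
\begin{enumerate}
\item[\textnormal{(a)}] $n\le D+1$, $(P,Q)=(p,q)$ and $a+b=m$;
\item[\textnormal{(b)}] $n\ge D+2$ and $(a,b)=(P+1,Q+1)$;
\item[\textnormal{(c)}] $n\ge D+2$, $(P,Q)=(0,D)$ and $(a,b)=(0,D+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the parameters with $a+b$ largest. If $a+b=m$, then $m\le D+2$ and we have (a). Let $f=m-a-b\ge1$, and assume by symmetry that $b\ge2$. We have $b<n$, since $H_{P,Q}(1,n)\ge H_{P,Q}(0,n)$: the added sets coincide, and the deleted set shrinks.

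Suppose that $b\le Q$. Take distinct $j_0,j\in J$, take $j'\notin I\cup J$, and let $J'=(J\setminus\{j\})\cup\{j'\}$. Delete $\cL(I,J)\cup\cL(I,J')$ from $B(c)$ and add $\cG(I,J)\cup\cG(I,J')$. By \eqref{eq:dist}, the result $\cF'$ is an anticode. It lies in the union of $B(c)$ and the adjacent ball defined by $j_0$ and one more element of $(I\cup J)\setminus\{j\}$. It is not contained in $B(c)$, and its point $c+Pe_{j_0}-(Q-1)e_j-e_{j'}$ is outside the adjacent ball. So $\cF'$ is split, and inclusion--exclusion gives
\[
 H_{P,Q}(a,b+1)=2H_{P,Q}(a,b)-|\cF'|\ge\mu.
\]
This contradicts our choice. Hence $b=Q+1$. If $a\ge2$, the same argument gives $a=P+1$, and we have (b). If $P=0$, then $n\ge D+2$ by admissibility, and we have (b) or (c).

Finally, let $a\le1\le P$. Then $(a+1,b)$ is feasible, and
\[
 H_{P,Q}(a+1,b)-H_{P,Q}(a,b)=W^{f-1}_{b+1,a}(P-1,Q)-W^{f-1}_{a,b+1}(P+1-a,0).
\]
Let $\lambda_i$ be the number of $i$-multisets on $f-1+a$ points. The subtracted term is $\lambda_{P+1-a}\le\lambda_{2-a}\lambda_{P-1}$. In the first term, there are at least $\lambda_{2-a}$ negative parts supported on at most two coordinates, because $Q\ge2-a$. Each leaves at least $f+b-2\ge f-1+a$ coordinates for the positive part. So the difference is nonnegative, again contradicting our choice.
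\end{proof}

\subsection{Optimization}

\begin{lemma}\label{lem:optimization}
In each case of Lemma~\ref{lem:terminal}, $H_{P,Q}(a,b)\le H_n(D)$.
\end{lemma}

\begin{proof}
(a) Formula \eqref{eq:full} holds for every feasible pair with $a+b=m$. Write its right side as $L-G$. If $\alpha>\beta$, interchanging them preserves feasibility. It changes nothing when $p=q$. When $q=p+1$, it multiplies $L$ by $(q+\beta)/(q+\alpha)<1$ and $G$ by $(q-\beta)/(q-\alpha)>1$. We may thus assume $\alpha\le\beta$.

It now suffices to show that $L-G$ does not decrease under $(\alpha,\beta)\mapsto(\alpha+1,\beta-1)$ when $\alpha+2\le\beta\le q$. Put $\tau=(\beta-\alpha-1)/((\alpha+1)\beta)$. The increments of $L$ and $G$ are
\begin{align*}
 L\,\frac{\beta q-(\alpha+1)p}{(\alpha+1)(p+\beta)}&\ge\tau\,q\binom{p+\beta-1}{\beta-1}\binom{q+\alpha}{\alpha},\\
 G\,\frac{\beta(p+1)-(\alpha+1)(q+1)}{(\alpha+1)(q-\beta+1)}&\le\tau\,(p+1)\binom{q}{\beta-1}\binom p\alpha.
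\end{align*}
Since $\beta\ge2$ and $q\in\{p,p+1\}$, we have $q\binom{p+\beta-1}{\beta-1}\ge(p+1)\binom q{\beta-1}$. So $L-G$ is least when $\beta$ is largest, which is the choice in Lemma~\ref{lem:construction}.

(b) Let $f=n-D-1$ and $Q\ge P+2$. We compare the types $(P,Q)$ and $(P+1,Q-1)$. Each adds one point to its ball, and they delete, respectively,
\[
 L=W^f_{Q+1,P+1}(P,Q),\qquad L'=W^f_{Q,P+2}(P+1,Q-1)
\]
points. Identity \eqref{eq:id1} gives
\[
 (f+Q)(L'-L)=(Q-P-1)\big(W^f_{Q,P+1}(P+1,Q)+L'\big)=(Q-P-1)W^f_{Q,P+2}(P+1,Q).
\]
By \eqref{eq:Nstep} and $f+Q=n-P-1$, the cardinality therefore increases by
\begin{equation}\label{eq:recenter}
 (Q-P-1)\left(\frac{W^n_{0,0}(P+1,Q)}{n}-\frac{W^f_{Q,P+2}(P+1,Q)}{n-P-1}\right).
\end{equation}
This is nonnegative, because
\[
 W^f_{Q,P+2}(P+1,Q)\le W^{f+Q}_{0,P+1}(P+1,Q)\le\frac{n-P-1}{n}\,W^n_{0,0}(P+1,Q).
\]
For the first inequality, fix the positive part. It misses one of the $Q$ nonnegative coordinates, since $P+1<Q$, so the second count has at least as many places for the negative part. For the second inequality, a random set of $P+1$ coordinates avoids a given positive coordinate with probability $(n-P-1)/n$. Iterating, and using symmetry, shows that the balanced type is best.

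(c) Here $H_{0,D}(0,D+1)=H_{0,D}(1,D+1)+f$, with $f$ as in (b). We have
\[
 \frac{W^n_{0,0}(1,D)}n=\binom{n+D-2}{D}\ge\binom nD,\qquad
 W^f_{D,2}(1,D)=(n-1)\binom nD-f\binom{n-1}{D-1}.
\]
So for $P=0$ the gain \eqref{eq:recenter} is at least $f\binom{n-1}{D-1}/(n-1)\ge f$. Thus $H_{0,D}(0,D+1)\le H_{1,D-1}(2,D)$, and (b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:pattern} and Lemmas~\ref{lem:terminal} and~\ref{lem:optimization} show that $\mu>H_n(D)$ is impossible. By Proposition~\ref{prop:reduction}, every nontrivial anticode has at most $H_n(D)$ points. Lemma~\ref{lem:construction} shows that the bound is attained.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stability}]
An anticode in no balanced ball is nontrivial or lies in an unbalanced ball. Theorem~\ref{thm:main} and Lemma~\ref{lem:identities} give the upper bound. For sharpness, it remains to see that no ball lies in a ball with a different center. The points $c+Pe_i-Qe_j$ and $c+Pe_j-Qe_i$ of $B(c)$ are at distance $D$. By \eqref{eq:dist}, any ball containing them has a center that agrees with $c$ outside $\{i,j\}$. Since $i\ne j$ are arbitrary, that center is $c$.
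\end{proof}

\section{Consequences for intersecting multisets}\label{sec:multisets}

Identify a $K$-multiset of $[m]$ with its multiplicity vector. For $0\le s\le D$ and a multiset $T$ of size $K-D+2s$, let
\[
 \mathcal C_s(T)=\{x\in\Z^m_{\ge0}\colon\|x\|=K,\ \|x\wedge T\|\ge K-D+s\}.
\]
These are the complete-intersection families considered in \cite[Section 7]{Ko}.

\begin{corollary}
Let $m\ge4$ and $K\ge D\ge2$. Every $(K-D)$-intersecting family of $K$-multisets of $[m]$ with more than $H_{m-1}(D)$ members is contained in some $\mathcal C_s(T)$. For fixed $m,D$ and all large $K$, this threshold is best possible.
\end{corollary}

\begin{proof}
Since $\|x\wedge y\|=K-\frac12\|x-y\|$, the family is an anticode in a translate of $A_{m-1}$. By Theorem~\ref{thm:main}, its members satisfy $\|x-c\|\le D$ for some $c\in\Z^m$ with $\Sigma c\equiv K-D\pmod2$. As $x\ge0$, they also satisfy $\|x-T\|\le D$ for $T=c^++\|(-c)^+\|e_1$. This inequality defines a family $\mathcal C_s(T)$. For large $K$, the set in Lemma~\ref{lem:construction} can be translated into the $K$-multisets.
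\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The parameters omitted from Theorem~\ref{thm:main} admit no nontrivial anticodes. This is clear for $n=1$ or $D=0$. For $n=2$, an anticode lies in a set $\{x\in A_2\colon b_i\le x_i\le b_i+D\}$. This set is a ball if $D\le-\Sigma b\le2D$, and otherwise lies in a ball of type $(D,0)$ or $(0,D)$. For $D=1$, translate one point to $0$. The others are roots $e_i-e_j$ that pairwise share their first or their second index, so all of them share the same one. The bound $M_n(D)$ therefore holds for all $n$ and $D$.

We have not classified the nontrivial anticodes of size $H_n(D)$. Several sign patterns can be extremal; for instance, $H_{1,1}(1,2)=H_{1,1}(2,2)=4n-2$. A second question that our method does not answer concerns two sets: if $d(x,y)\le D$ for all $x\in\mathcal A$ and $y\in\mathcal B$, must $|\mathcal A|\,|\mathcal B|\le M_n(D)^2$?

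\appendix
\section{Proof of Lemma~\ref{lem:gap}}\label{app}

Put $\nu=n-1$, so $2\le\nu\le D$. Counting $W^n_{0,0}(p,q+1)$ by the number $s$ of positive coordinates, \eqref{eq:Nstep} gives
\[
 \gamma_n(D)=\sum_{s=1}^{\nu}t_s,\qquad
 t_s=\frac{q-p+1}{q+1}\binom\nu s\binom{p-1}{s-1}\binom{q+1+\nu-s}{q}.
\]
In particular, $t_1=(q-p+1)\binom{q+\nu}{q+1}$. For $\nu=2$ we get $\gamma_3(D)=(q-p+1)(D+1)\ge D+1\ge\rho_3(D)$.

Suppose that $3\le\nu\le q$. By Vandermonde's identity, $\rho_n(D)\le\sum_{s<\nu}\binom\nu s\binom ps$. For $2\le s<\nu$,
\[
 t_s\ge\frac{s(q+2)}{2p}\binom\nu s\binom ps\ge\binom\nu s\binom ps.
\]
The terms $s=0,1$ are covered by $t_1\ge\binom{q+\nu}2\ge1+\nu p$.

Suppose finally that $\nu=q+k\ge3$, with $1\le k\le p$. Put $u=\binom\nu q$ and $\ell_s=u\binom ps\binom qs$, so that $\rho_n(D)\le\sum_{s=0}^p\ell_s$. For $2\le s\le p$, expand
\[
 \binom{q+1+\nu-s}{q}=\sum_i\binom{q+1}{i}\binom{\nu-s}{q-i}.
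\]
The term $i=s$ alone gives $t_s\ge\ell_s\binom q{s-1}/p\ge\ell_s$. It remains to cover $\ell_0+\ell_1=u(1+pq)$. Two terms of Vandermonde's identity give
\[
 t_1\ge(q-p+1)\,u\left(q+\binom q2\frac q{k+1}\right).
\]
If $q=p+1$, this is at least $uq(q+1)$, which suffices. If $q=p\ge3$, the terms $i=1,2$ of the expansion give $t_2\ge\ell_2+uk\binom q2$. Since $k+q/(k+1)\ge5/2$,
\[
 t_1+t_2-\ell_2\ge u\left(q+\frac52\binom q2\right)\ge u(1+q^2).
\]
The remaining cases are $D=4$ and $n=4,5$. There $(\rho_n(4),\gamma_n(4))$ equals $(16,16)$ and $(35,40)$, respectively. \qed

\begin{thebibliography}{9}

\bibitem{AK} R. Ahlswede and L. H. Khachatrian, The complete intersection theorem for systems of finite sets, \emph{European J. Combin.} 18 (1997), 125--136.

\bibitem{Fr} P. Frankl, A stability result for families with fixed diameter, \emph{Combin. Probab. Comput.} 26 (2017), 506--516.

\bibitem{FGV} Z. F\"uredi, D. Gerbner and M. Vizer, A discrete isodiametric result: the Erd\H{o}s--Ko--Rado theorem for multisets, \emph{European J. Combin.} 48 (2015), 224--233.

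\bibitem{HM} A. J. W. Hilton and E. C. Milner, Some intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} (2) 18 (1967), 369--384.

\bibitem{Kl} D. J. Kleitman, On a combinatorial conjecture of Erd\H{o}s, \emph{J. Combin. Theory} 1 (1966), 209--214.

\bibitem{Ko} M. Kova\v{c}evi\'c, An isodiametric theorem and lattice diameter-perfect codes in $A_3$, arXiv:2607.21037 (2026).

\bibitem{KT} M. Kova\v{c}evi\'c and V. Y. F. Tan, Codes in the space of multisets---coding for permutation channels with impairments, \emph{IEEE Trans. Inform. Theory} 64 (2018), 5156--5169.

\bibitem{MP} K. Meagher and A. Purdy, Intersection theorems for multisets, \emph{European J. Combin.} 52 (2016), 120--135.

\bibitem{WLFLY} Y. Wu, Y. Li, L. Feng, J. Liu and G. Yu, Stabilities of the Kleitman diameter theorem, arXiv:2411.08325.

\end{thebibliography}

\end{document}
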